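\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hr}{\hat{\mathbb{R}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\DeclareMathOperator{\im}{Im}
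\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Dil}{Dil}

\title[Sharp root counts under polar differentiation]{Sharp estimates for the root distribution under repeated polar differentiation with arbitrary poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a real rooted polynomial and apply polar derivatives at arbitrary points of the extended real line. We show that the number of roots of the result in any interval is predicted by free probability up to an error of at most $2j_0/\pi=1.5309\ldots$, where $j_0$ is the first positive zero of the Bessel function $J_0$. The constant is optimal. As a consequence, the limit theorem of Perales and Yang extends from one pole to any distribution of poles, with an explicit rate. We also prove that the finite free additive and multiplicative convolutions in degree $n$ are within Kolmogorov distance $j_0/(\pi n)$ of their free counterparts, again with the optimal constant.
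\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polar derivatives and free convolution powers}

Write $\meas{p}$ for the empirical root distribution of a polynomial $p$. Suppose that $p_n$ is real rooted of degree $n$ and that $\meas{p_n}\to\mu$. If $p_n$ is differentiated until its degree is about $n/t$, the root distribution converges to the dilated free convolution power
$$F^t\mu:=\Dil_{1/t}\mu^{\boxplus t}.$$
This was predicted by Steinerberger \cite{Ste} and proved by Hoskins and Kabluchko \cite{HK}. Other proofs and weaker hypotheses can be found in \cite{AGVP,AFPU,JKM}, and more general differential operators are treated in \cite{CJ}.

The polar derivative with pole $a\in\rr$ of a polynomial of formal degree $n$ is
$$D_ap(x):=np(x)-(x-a)p'(x),$$
and $D_\infty p:=p'$. Perales and Yang \cite[Theorem 1.1]{PY} proved that repeated application of one fixed $D_a$ leads to the limit
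$$F_a^t\mu:=T_*^{-1}F^tT_*\mu,\qquad T(z)=\frac1{z-a}.$$
Their proof moves the pole to $\infty$ by a M\"obius transform. It can be iterated to handle a fixed number of distinct poles, but it does not apply when the pole takes a new value at each step. It also gives no information for a fixed degree.

The situation for the finite free convolutions $\boxplus_n$ and $\boxtimes_n$ of \cite{MSS} is similar. They converge to $\boxplus$ and $\boxtimes$ \cite{Mar,AP,AGVP,JKM}, and Fujie \cite{Fuj} obtained convergence in Kolmogorov distance, without a rate. Corrections of order $1/n$ are known at the level of moments \cite{AGVP,APV}. In a fixed degree, the largest root of $p\boxplus_nq$ is at most the right endpoint of the support of $\meas p\boxplus\meas q$ \cite{MSS}. Kunisky, Spielman and Yu \cite{KSY} recently refined this comparison of largest roots by means of an inequality for permanents of rank two. We are not aware of an earlier bound of order $1/n$ for the whole distribution function that holds for all real rooted polynomials, even for ordinary derivatives.

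\subsection{Our contribution}

Let $\hr=\rr\cup\{\infty\}$. For a list of poles $\ba=(a_1,\dots,a_k)\in\hr^k$ we put
$$D_\ba:=D_{a_1}\cdots D_{a_k},\qquad \meas\ba:=\frac1k\sum_{j=1}^k\delta_{a_j}.$$
Given probability measures $\mu,\rho$ on $\hr$ and $t\ge1$, we define a probability measure $F^t_\rho\mu$ on $\hr$ through its Cauchy transform:
\begin{equation}\label{eq:system}
G_{F^t_\rho\mu}(z)=\frac1{z-v},\qquad\text{where}\quad G_\mu(u)=\frac1{u-v}=\frac1{t(z-v)}-\Big(1-\frac1t\Big)G_\rho(v).
\end{equation}
Here $z$ and $u$ lie in the upper half-plane and $v$ in the lower one. Definition \ref{def:F} makes this precise and includes the degenerate cases. For $\rho=\delta_a$ one recovers $F_a^t$.

We compare measures on the circle $\hr$ by their discrepancy
$$d(\mu,\nu):=\sup\{|\mu(I)-\nu(I)|: I\subset\hr\text{ is an arc}\}.$$
Throughout, $j_0=2.4048\ldots$ is the first positive zero of $J_0$. Our main result involves no limit.

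\begin{theorem}[Sharp root count]\label{thm:main}
Let $p$ have formal degree $n$ and all its roots in $\hr$. Let $1\le k<n$, let $m=n-k$, and let $\ba\in\hr^k$ be such that $D_\ba p\ne0$. Then
$$d\Big(\meas{D_\ba p},\,F^{n/m}_{\meas\ba}\meas p\Big)\le\frac{2j_0}{\pi m}.$$
The constant $2j_0/\pi$ cannot be lowered, even if all the poles are equal.
\end{theorem}

Thus the free prediction for the number of roots in an arc is never wrong by more than $1.531$. This holds for arcs of every size, at edges and atoms as well as in the bulk, and for every value of the ratio $n/m$. Passing to the limit we obtain the following extension of \cite[Theorem 1.1]{PY}.

\begin{theorem}[Arbitrary distribution of poles]\label{thm:limit}
Let $\mu,\rho$ be probability measures on $\hr$. In the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:rate}
d\big(\meas{D_\ba p},F^{n/m}_\rho\mu\big)\le\frac{2j_0}{\pi m}+\frac nm\,d(\meas p,\mu)+\frac km\,d(\meas\ba,\rho).
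\end{equation}
Moreover, along any sequence with $n\to\infty$, $n/m\to t\in[1,\infty)$, and $\meas p\to\mu$, $\meas\ba\to\rho$ weakly, we have $\meas{D_\ba p}\to F^t_\rho\mu$ weakly.
\end{theorem}

Both results come from a quantitative form of Grace's apolarity theorem. That theorem says that the permanent $\per(y_j-x_i)$ is nonzero when the real line separates the points $x_i$ from the points $y_j$. We rescale the rows and columns by complex numbers so that each has average $1$, and prove that the argument of the resulting permanent lies in $[-j_0,j_0]$ (Theorem \ref{thm:sector}). The main step is a maximum principle: in an extremal configuration, the $x_i$ take only two values, and so do the $y_j$. This leaves a question on the zeros of Jacobi polynomials.

Several tools are borrowed. The rescaling is a complex version of the doubly stochastic normalization used for nonnegative permanents, see \cite{Gur}. Solving \eqref{eq:system} by a Denjoy--Wolff point follows the approach of Belinschi and Bercovici to subordination \cite{BB07,BBH}. Other sources are indicated where they are used.

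\subsection{Applications and examples}

The same estimate controls the basic operations of finite free probability. Let $d_K$ denote the Kolmogorov distance.

\begin{theorem}\label{thm:ffc}
Let $p,q$ be monic real rooted polynomials of degree $n$, and let $1\le k<n$. Then
\begin{align*}
d_K\big(\meas{p^{(k)}},F^{n/(n-k)}\meas p\big)&\le\frac{j_0}{\pi(n-k)},\\
d_K\big(\meas{p\boxplus_nq},\meas p\boxplus\meas q\big)&\le\frac{j_0}{\pi n},\\
d_K\big(\meas{p\boxtimes_nq},\meas p\boxtimes\meas q\big)&\le\frac{j_0}{\pi n},
\end{align*}
where in the last line $q$ is assumed to have nonnegative roots. In each line $j_0/\pi=0.7654\ldots$ is the best constant independent of the degrees.
\end{theorem}

Since $j_0/\pi<1$, the $l$-th smallest root of $p\boxplus_nq$ lies between the quantiles of orders $(l-1)/n$ and $l/n$ of $\meas p\boxplus\meas q$. The case $l=n$ contains the bound on the largest root recalled above.

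The commutation relation of \cite[Theorem 1.2]{PY} becomes a special case of a composition law.

\begin{corollary}\label{cor:composition}
For $s,t>1$ and probability measures $\rho,\rho'$ on $\hr$,
$$F^s_{\rho'}F^t_\rho=F^{st}_{\rho''},\qquad\text{where}\quad\rho''=\frac{(st-s)\rho+(s-1)\rho'}{st-1}.$$
\end{corollary}

As examples, the Legendre polynomials show that Theorem \ref{thm:main} is sharp, and the Cauchy distribution is fixed by every $F_\rho^t$.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} collects notation and classical facts. In Section \ref{sec:F} we construct $F_\rho^t$. Section \ref{sec:jacobi} contains the estimates for Jacobi polynomials, and Section \ref{sec:grace} the quantitative Grace theorem. The results above are deduced in Section \ref{sec:proofs}, and the examples are given in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

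\subsection{Measures}

Let $\cc^\pm$ be the open upper and lower half-planes and let $\overline{\cc^\pm}=\cc^\pm\cup\hr$. Points of $\hr$, including $\infty$, are called real. We write $\MM(K)$ for the probability measures on $K$. The Cauchy transform is $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$, where mass at $\infty$ contributes $0$.

For $\mu\in\MM(\hr)$ put
$$h_\mu(z):=\int_\rr\arg(z-x)\,d\mu(x),\qquad z\in\cc^+,$$
with the argument in $(0,\pi)$. This is the imaginary part of a primitive of $G_\mu$. It is also the Poisson integral of $s\mapsto\pi\mu((s,\infty))$. Writing $\osc=\sup-\inf$, we therefore have
\begin{equation}\label{eq:osc}
\osc_{\cc^+}(h_\mu-h_\nu)=\pi d(\mu,\nu),\qquad \sup_{\cc^+}|h_\mu-h_\nu|=\pi d_K(\mu,\nu),
\end{equation}
the second for measures on $\rr$. Both distances are lower semicontinuous under weak convergence, because they can be computed using endpoints that are not atoms.

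\subsection{Polynomials and polar derivatives}

We follow the conventions of \cite{PY}. A nonzero polynomial of formal degree $n$ and degree $n-r$ has $r$ roots at $\infty$, and $\PP_n(\hr)$ consists of those whose $n$ roots are real. Polar derivatives commute, and up to nonzero constants they are intertwined by M\"obius transforms. For real $a$, the operator $D_a$ maps $\PP_n(\hr)$ to $\PP_{n-1}(\hr)\cup\{0\}$.

\begin{notation}[Polar form]
For lists $\bx=(x_1,\dots,x_n)$ and $\by=(y_1,\dots,y_n)$ let
$$f(\bx,\by):=\frac1{n!}\per(y_j-x_i)=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n(y_{\sigma(i)}-x_i).$$
Infinite entries are handled by homogeneous coordinates, in which $y_j-x_i$ is a $2\times2$ determinant. Then $f$ is defined up to a nonzero factor, and its zero set is closed and M\"obius invariant.
\end{notation}

Let $p(z)=\prod_i(z-x_i)$. As a function of $\by$, the form $f$ is symmetric, affine in each variable, and equal to $p$ on the diagonal. Hence it is linear in the coefficients of $p$, and
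\begin{equation}\label{eq:polarform}
D_\ba p(z)=\frac{n!}{(n-k)!}\,f(\bx;a_1,\dots,a_k,z,\dots,z).
\end{equation}
Grace's theorem \cite[\S15]{Marden} states that $f\ne0$ on $(\cc^-)^n\times(\cc^+)^n$. We need two facts about real points.

\begin{lemma}\label{lem:nonzero}
Let $p\in\PP_n(\hr)$ have roots $\bx$.
\begin{enumerate}
\item[(a)] If $\ba\in\hr^k$ with $k<n$, and no point occurs more than $n$ times in $(\bx,\ba)$, then $D_\ba p\ne0$.
\item[(b)] If $\by\in\hr^n$ and some point occurs exactly $n$ times in $(\bx,\by)$, then $f(\bx,\by)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $k$, the case $k=0$ being trivial. We may assume $a_1=\infty$. Not all the roots are at $\infty$, so $p'\neq0$. Consider the list formed by the $n-1$ roots of $p'$ and $a_2,\dots,a_k$. The point $\infty$ and each root of $p$ occur in it once less than in $(\bx,\ba)$. Any other point is at most a simple root of $p'$, so it occurs at most $k\le n-1$ times. Thus the induction hypothesis applies to $p'$.

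(b) Move the point to $\infty$. The nonzero terms of the permanent are those that match the infinite $x_i$ with the finite $y_j$, and the finite $x_i$ with the infinite $y_j$. Such terms exist and they are all equal.
\end{proof}

\subsection{Centers of gravity and Denjoy--Wolff points}

Let $\mu$ be a probability measure on the Riemann sphere and let $u$ lie outside its support. Laguerre's center of gravity of $\mu$ with respect to $u$ \cite[Part V, Chapter 2]{PS} is
$$\phi_\mu(u):=u-\frac1{G_\mu(u)}=T^{-1}\Big(\int T\,d\mu\Big),$$
where $T$ is any M\"obius transform with $T(u)=\infty$. The last expression shows that the construction commutes with M\"obius transforms. It also shows that if $\mu$ is carried by $\overline{\cc^\mp}$, then $\phi_\mu$ maps $\cc^\pm$ into $\cc^\mp$. The only exception is $\mu=\delta_b$ with $b$ real, for which $\phi_\mu\equiv b$.

Every holomorphic map $\phi:\cc^+\to\overline{\cc^-}$ equals $\phi_\mu$ for a unique $\mu\in\MM(\hr)$. Indeed, $G(z)=1/(z-\phi(z))$ satisfies $\im G\le0$ and $|G(iy)|\le1/y$. By Nevanlinna's theorem it is the Cauchy transform of a measure on $\rr$ of mass at most $1$, and the missing mass is placed at $\infty$. Since $\MM(\hr)$ is compact, weak convergence is equivalent to pointwise, and to locally uniform, convergence of the maps $\phi_\mu$.

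For a list $\bx$ of $n$ points, $\phi_\bx:=\phi_{\meas\bx}$ is a rational map whose fixed points are exactly the $x_i$. Its multiplier (its derivative at the fixed point) is $1-n/r$ at a point that occurs $r$ times.

Let $H$ be a half-plane and let $g:H\to\overline H$ be holomorphic and not the identity. The \emph{Denjoy--Wolff point} of $g$ is its value if $g$ is constant, and its unique fixed point in $H$ if there is one. Otherwise it is the unique boundary fixed point with angular derivative at most $1$. If $g$ is not an automorphism, the iterates of $g$ converge to this point. We will use the following theorem of Heins \cite{Hei}, see \cite[Theorem 1.1]{BBH}.

\begin{theorem}\label{thm:heins}
If $g_l\to g$ pointwise and $g$ is not the identity, then the Denjoy--Wolff points of $g_l$ converge to that of $g$.
\end{theorem}

The statement in \cite{BBH} assumes $g(H)\subset H$. The case of a boundary constant follows from the Schwarz--Wolff inequality, which in the unit disc gives $|1-\bar\lambda g_l(0)|^2\le1-|g_l(0)|^2$ for the Denjoy--Wolff point $\lambda$ of $g_l$.

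\begin{remark}\label{rem:envelope}
Let $\mu\in\MM(\overline{\cc^-})$, $\nu\in\MM(\overline{\cc^+})$ and $(u,v)\in\cc^+\times\cc^-$. The equations $v=\phi_\mu(u)$ and $u=\phi_\nu(v)$ can be written as $G_\mu(u)=1/(u-v)=-G_\nu(v)$. They say that $(u,v)$ is a critical point of
\begin{equation}\label{eq:V}
V=\int_\cc\log(u-x)\,d\mu(x)+\int_\cc\log(y-v)\,d\nu(y)-\log(u-v),
\end{equation}
provided the integrals converge. If $\phi_\mu\circ\phi_\nu$ is not the identity, its multiplier at $v$ differs from $1$ by the Schwarz lemma. So $(u,v)$ depends analytically on any parameter on which the maps depend analytically. The derivative of the critical value with respect to the parameter can then be computed with $u$ and $v$ frozen.
\end{remark}

\section{Polar free convolution powers for a distribution of poles}\label{sec:F}

\subsection{Definition and first properties}

Fix $\mu,\rho\in\MM(\hr)$ and $t\ge1$. For $z\in\cc^+$ put
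$$\nu_z:=\frac1t\delta_z+\Big(1-\frac1t\Big)\rho,\qquad g_z:=\phi_\mu\circ\phi_{\nu_z}:\cc^-\to\overline{\cc^-}.$$
The map $g_z$ is not an automorphism. Otherwise $\phi_{\nu_z}$ would be a M\"obius map of $\cc^-$ onto $\cc^+$, by the Schwarz--Pick lemma. Then $G_{\nu_z}$ would have real boundary values, which contradicts $\im G_{\nu_z}(v)\ge t^{-1}\im(v-z)^{-1}$.

Let $v(z)$ be the Denjoy--Wolff point of $g_z$. It is the pointwise limit of the normal family $z\mapsto g_z^{\circ l}(-i)$. Hence $v:\cc^+\to\overline{\cc^-}$ is holomorphic.

\begin{definition}\label{def:F}
We define $F_\rho^t\mu$ as the unique $\sigma\in\MM(\hr)$ with $\phi_\sigma(z)=v(z)$ on $\cc^+$.
\end{definition}

When $v(z)\in\cc^-$, this is \eqref{eq:system} with $u=\phi_{\nu_z}(v)$. Otherwise $v$ is a real constant and $F_\rho^t\mu$ is a point mass.

In \cite{PY}, the map $F^t$ is extended to $\mu=s\delta_\infty+(1-s)\nu$, with $\nu\in\MM(\rr)$, by
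$$F^t\mu=ts\,\delta_\infty+(1-ts)F^{t'}\nu,\qquad t'=\frac{t-ts}{1-ts},$$
if $ts<1$, and by $F^t\mu=\delta_\infty$ otherwise. This defines $F_a^t$ on all of $\MM(\hr)$.

\begin{proposition}\label{prop:F}
The map $(\mu,\rho,t)\mapsto F_\rho^t\mu$ is weakly continuous. It satisfies $T_*F_\rho^t\mu=F^t_{T_*\rho}T_*\mu$ for every M\"obius transform $T$ preserving $\hr$. Moreover, $F^t_{\delta_a}=F_a^t$ for all $a\in\hr$.
\end{proposition}

\begin{proof}
Continuity follows from Theorem \ref{thm:heins}. Equivariance follows from that of the center of gravity; if $T$ exchanges the half-planes, we compose it with complex conjugation.

For the last claim we may now take $a=\infty$. We may also assume that $t>1$ and that $\mu=s\delta_\infty+(1-s)\nu$ is not a point mass. We have $\phi_{\nu_z}(v)=tz-(t-1)v$. If $ts\ge1$, then $g_z(v)/v\to s(t-1)/(1-s)\ge1$ as $v\to\infty$ nontangentially. So $v(z)=\infty$, as required.

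Suppose $ts<1$. By \cite{BB04} there is a holomorphic $\omega:\cc^+\to\cc^+$ with
$$G_{\nu^{\boxplus t'}}=G_\nu\circ\omega,\qquad t'\omega(z)-\frac{t'-1}{G_\nu(\omega(z))}=z.$$
Let $u=\omega(t'z)$ and $v=\phi_\mu(u)\in\cc^-$. Since $G_\mu=(1-s)G_\nu$, the second identity becomes $u=tz-(t-1)v$. Hence $v=v(z)$, and
$$\frac1{z-v}=tG_\mu(u)=(1-ts)\,t'G_{\nu^{\boxplus t'}}(t'z)=G_{F^t\mu}(z).\qedhere$$
\end{proof}

\subsection{Dependence on the roots and the poles}

The next estimate is the analogue for $F_\rho^t$ of \cite[Proposition 4.13]{BV}.

\begin{proposition}\label{prop:lipschitz}
For $\mu_0,\mu_1,\rho_0,\rho_1\in\MM(\hr)$ and $t\geq1$,
$$d(F^t_{\rho_0}\mu_0,F^t_{\rho_1}\mu_1)\le t\,d(\mu_0,\mu_1)+(t-1)\,d(\rho_0,\rho_1).$$
\end{proposition}

\begin{proof}
Identify $\hr$ with the unit circle and convolve the four measures with a Poisson kernel. This does not increase $d$. By Proposition \ref{prop:F} and lower semicontinuity, it is enough to treat the smoothed measures. Their densities on $\rr$ are $O(1/(1+x^2))$.

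Let $\mu_s,\rho_s$ be the linear interpolations, $0\le s\le1$, and let $\sigma_s=F^t_{\rho_s}\mu_s$. On $\cc^+$, the function $G_{\mu_s}$ is the Cauchy transform of a measure on a circle contained in $\cc^-$. So $\phi_{\mu_s}(\cc^+)$ is relatively compact in $\cc^-$, and $v(z)\in\cc^-$. Let $V(s,z)$ be the critical value \eqref{eq:V} for $\mu_s$ and $\frac1t\delta_z+(1-\frac1t)\rho_s$. By Remark \ref{rem:envelope},
$$t\,\partial_zV=G_{\sigma_s}(z),\qquad t\,\partial_s\im V=t(h_{\mu_1}-h_{\mu_0})(u)-(t-1)(h_{\rho_1}-h_{\rho_0})(\bar v).$$
By \eqref{eq:osc}, the last expression stays in a fixed interval of length $\pi t\,d(\mu_0,\mu_1)+\pi(t-1)d(\rho_0,\rho_1)$. So does its integral over $s\in[0,1]$, which equals $h_{\sigma_1}(z)-h_{\sigma_0}(z)$ up to a constant. We conclude by \eqref{eq:osc}.
\end{proof}

\section{Zeros of Jacobi polynomials}\label{sec:jacobi}

\subsection{The phase of the zeros}

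Fix integers $k\ge1$ and $\alpha,\beta\ge0$, and put $n=2k+\alpha+\beta$ and $m=n-k$. Let $\xi_1<\dots<\xi_k$ be the zeros of the Jacobi polynomial $P(x)=P_k^{(\alpha,\beta)}(1-2x)$. They lie in $(0,1)$. We refer to \cite{Sze} for the standard properties of $P$. With $b(x)=\alpha(1-x)-\beta x$, define
$$R(x):=4km\,x(1-x)-b(x)^2=n^2x(1-x)-\alpha^2(1-x)-\beta^2x.$$
Then $R(x)=n^2(x-x_-)(x_+-x)$ with $0\le x_-<x_+\le1$.

\begin{notation}
For $0\le x\le1$ we put
$$\theta(x):=\int_0^x\frac{\sqrt{\max\{R(s),0\}}}{2s(1-s)}\,ds,\qquad\kappa(x):=\frac{x-x_-}{x_+-x_-}.$$
We also write
$$\gamma(k,\alpha,\beta):=\theta(\xi_1),\qquad\Gamma:=\sup_{k,\alpha,\beta}\gamma(k,\alpha,\beta).$$
\end{notation}

An elementary integration gives
$$\theta(1)=\tfrac{\pi n}2\Big(1-\sqrt{x_-x_+}-\sqrt{(1-x_-)(1-x_+)}\Big)=\pi k.$$
In the variable $\kappa\in[0,1]$, the probability measure $d\theta/(\pi k)$ has density $\sqrt{\kappa/(1-\kappa)}$ times a nonincreasing function. The same density is $\sqrt{(1-\kappa)/\kappa}$ times a nondecreasing function. Both square roots have integral $\pi/2$, so stochastic comparison gives
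\begin{equation}\label{eq:position}
\tfrac43k\,\kappa^{3/2}\le\theta\le4k\,\kappa^{1/2},\qquad\pi k-\theta\le4k(1-\kappa)^{1/2}\qquad(0\le\kappa\le1).
\end{equation}

\begin{lemma}\label{lem:sturm}
The numbers $A_l:=\theta(\xi_l)-(l-1)\pi$ satisfy $\pi>A_1\ge\dots\ge A_k>0$. Consequently $R(\xi_l)>0$, and $\pi-\Gamma\le A_l\le\Gamma\le\pi$.
\end{lemma}

\begin{proof}
Let primes denote derivatives in $\tau=\log\frac x{1-x}$, and put $Q=R/4$. The Jacobi equation says that $U=x^{\alpha/2}(1-x)^{\beta/2}P$ satisfies
\begin{equation}\label{eq:ode}
U''+\Big(Q+\frac n2x(1-x)\Big)U=0.
\end{equation}
On $(x_-,x_+)$ we have $\theta'=\sqrt Q$. The function $x-x_-=((1-x_-)e^\tau-x_-)/(1+e^\tau)$ is log-concave in $\tau$ there, and by symmetry so is $x_+-x$. Hence $Q^{-1/4}$ is convex. For any $\theta_0$, the function $g=Q^{-1/4}\sin(\theta-\theta_0)$ therefore solves $g''+\tilde Qg=0$ with
$$\tilde Q=Q-Q^{1/4}(Q^{-1/4})''\le Q.$$

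Let $0\le\theta_0\le(k-1)\pi$. We claim that $U$ vanishes in the interval where $\theta_0<\theta<\theta_0+\pi$. If not, we may assume $U>0$ there, and then $Ug'-U'g$ is strictly increasing. But it is nonnegative at the left end and nonpositive at the right end. This includes an end at $x_\pm$, where $U,U'$ are bounded and $g,g'=O(Q^{1/4})$. The claim follows.

Taking $\theta_0=(l-1)\pi$ for $l=1,\dots,k$ accounts for all $k$ zeros and gives $0<A_l<\pi$. Taking $\theta_0=\theta(\xi_l)$ gives $A_{l+1}\le A_l$. Finally, $A_1=\gamma(k,\alpha,\beta)$ and $\pi-A_k=\gamma(k,\beta,\alpha)$.
\end{proof}

In the Legendre case $\alpha=\beta=0$, the substitution $1-2x=\cos\vartheta$ gives $\theta=k\vartheta$. The first zero satisfies $\vartheta_1<j_0/(k+\frac12)$ and $k\vartheta_1\to j_0$, see \cite[\S6.3 and \S8.1]{Sze}. Thus
\begin{equation}\label{eq:legendre}
\gamma(k,0,0)<j_0,\qquad\lim_{k\to\infty}\gamma(k,0,0)=j_0.
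\end{equation}

\subsection{Large degree}

We first study the equations that arise as limits of \eqref{eq:ode} near $x_-$. Sturm comparison of Bessel phases from infinity is a known technique, see \cite{FLPS}.

\begin{lemma}\label{lem:bessel}
Let $K>0$, $0\le\lambda\le1$ and $L(s)=\lambda+(1-\lambda)s$. If $\int_0^1\sqrt{Ks}\,ds/L(s)>j_0$, then
\begin{equation}\label{eq:model}
(L\partial_s)^2U+KsU=0
\end{equation}
has a nontrivial solution with two zeros in the interval $I=\{s<1:L(s)>0\}$.
\end{lemma}

\begin{proof}
If $\lambda<1$, one solution is $U_1=J_\nu(z)$, where $z=2\sqrt{KL}\,(1-\lambda)^{-3/2}$ and $\nu$ is the value of $z$ at $s=0$. If $\lambda=1$, one solution is $U_1=\operatorname{Ai}(-K^{1/3}s)$. For $s>0$ let $\vartheta=\int_0^s\sqrt{Ks}\,ds/L$. By the Liouville transformation, $\tilde U=s^{1/4}U_1$ solves
$$\tilde U_{\vartheta\vartheta}+(1+\Psi)\tilde U=0.$$
In the Airy case $\Psi=5/(36\vartheta^2)$. In the Bessel case, with $r=\sqrt{z^2-\nu^2}$,
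$$\Psi=\frac{(r^2+\nu^2)(r^2+5\nu^2)}{4r^6}\le\frac{(r^2+3\nu^2)^2}{4r^6},\qquad\vartheta=\int_0^r\frac{r^2\,dr}{r^2+\nu^2}\le\frac{r^3}{r^2+3\nu^2},$$
where the last inequality follows by comparing derivatives. In all cases $0\le\Psi\le\Psi_0:=1/(4\vartheta^2)$, and $\Psi_0$ corresponds to $\nu=0$.

By the classical asymptotics of $J_\nu$ and $\operatorname{Ai}$, we have $\tilde U=c\sin(\vartheta+\pi/4)+o(1)$ as $\vartheta\to\infty$, with $c>0$. So the Pr\"ufer angle, defined by $\tan\varphi=\tilde U/\tilde U_\vartheta$, can be chosen so that
$$\varphi_\vartheta=1+\Psi\sin^2\varphi,\qquad\varphi-\vartheta\to\pi/4.$$
Let $\varphi_0$ be this angle for $\nu=0$. The $l$-th zero of $J_0$ is $(l-\frac14)\pi+o(1)$, so $\varphi_0(j_0)=\pi$. The difference $\delta=\varphi-\varphi_0$ tends to $0$ at infinity, and $\delta_\vartheta\le B\delta$ for a function $B$ with $|B|\le\Psi_0$. Hence $\delta\exp(\int_\vartheta^\infty B)$ is nonincreasing with limit $0$, and so $\delta\ge0$. Thus $\varphi(j_0)\ge\pi$. Since also $\varphi\le\vartheta+\pi/4$, the function $U_1$ has a zero with $0<\vartheta\le j_0$. By hypothesis this zero lies in $I$.

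Finally, $U_1$ is positive near the left end of $I$. The second solution $U_2=-Y_\nu(z)$, or $U_2=\operatorname{Bi}(-K^{1/3}s)$, satisfies $U_2/U_1\to+\infty$ at that end. So $U_1-\eps U_2$ changes sign twice in $I$ for small $\eps>0$.
\end{proof}

\begin{proposition}\label{prop:large}
Along any sequence of parameters with $k\to\infty$, we have $\limsup\gamma(k,\alpha,\beta)\le j_0$.
\end{proposition}

\begin{proof}
Suppose that $\gamma\to\gamma_\infty\in(j_0,\pi]$. By \eqref{eq:position}, $\kappa_1:=\kappa(\xi_1)\to0$. Let $X=x/(1-x)$, with values $X_-$ at $x_-$ and $X_1$ at $\xi_1$. Put
$$s=\frac{X-X_-}{X_1-X_-},\qquad\lambda=\frac{X_-}{X_1},\qquad c=\frac{x_+-x_-}{1-x_-}\in(0,1].$$
Then $(1-\lambda)\partial_\tau=L\partial_s$, with $L$ as in Lemma \ref{lem:bessel}, and
$$\frac\kappa{1-c\kappa}=s\,\frac{\kappa_1}{1-c\kappa_1}.$$
Since $Q$ is a multiple of $\kappa(1-\kappa)$, we get $(1-\lambda)^2Q=KsH(s)$ with a constant $K>0$ and $H=(1-\kappa)(1-c\kappa)$. Moreover, $H\to1$ uniformly for bounded $s$, and
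$$\gamma=\int_0^1\frac{\sqrt{KsH(s)}}{L(s)}\,ds.$$
Pass to a subsequence along which $\lambda$ converges. As $L(s)\ge s$ on $[0,1]$, dominated convergence shows that $K$ has a finite positive limit, and that the limiting parameters satisfy the hypothesis of Lemma \ref{lem:bessel}.

By continuous dependence on the coefficients, far along the sequence the equation $(L\partial_s)^2U+KsHU=0$ has a nontrivial solution with two zeros in $\{s<1,\,L>0\}$. This equation is \eqref{eq:ode} without the positive term $\frac n2x(1-x)$. By Sturm's theorem $P$ has a zero in $(0,\xi_1)$, a contradiction.
\end{proof}

Bounded degrees will be treated in Proposition \ref{prop:Gamma}, after the maximum principle is available.

\section{A quantitative form of Grace's theorem}\label{sec:grace}

\subsection{The normalized polar form}

Fix $n\ge2$. A \emph{configuration} is a point $(\bx,\by)$ of $(\overline{\cc^-})^n\times(\overline{\cc^+})^n$. We identify this set with a closed polydisc centered at $x_i=-i$, $y_j=i$. A configuration is \emph{admissible} if every point that occurs in both $\bx$ and $\by$ occurs at most $n-1$ times in total. This is an open condition.

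\begin{lemma}\label{lem:saddle}
For an admissible configuration, $g=\phi_\bx\circ\phi_\by$ is not the identity. Let $v\in\overline{\cc^-}$ be its Denjoy--Wolff point and let $u=\phi_\by(v)$, so that $v=\phi_\bx(u)$. Then $u\ne v$, $u\ne x_i$ and $v\ne y_j$ for all $i,j$, and $(u,v)$ depends continuously on the configuration.

If neither list consists of a single repeated real point, then either $(u,v)\in\cc^+\times\cc^-$, or all of $u,v,x_i,y_j$ are real.
\end{lemma}

\begin{proof}
A common point, occurring $r$ times in $\bx$ and $s$ times in $\by$, is a fixed point of $g$ with multiplier
\begin{equation}\label{eq:multiplier}
\frac{(n-r)(n-s)}{rs}=1+\frac{n(n-r-s)}{rs}.
\end{equation}
This exceeds $1$ by admissibility. If $g$ were the identity, then $\phi_\by=\phi_\bx^{-1}$ would fix $x_1$, giving a common point with multiplier $1$. Each of $u=x_i$ and $v=y_j$ implies $u=v$, and $u=v$ makes $v$ a common point. This is impossible for the Denjoy--Wolff point.

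The value $\phi_\bx(w)$ is jointly continuous in $(\bx,w)$ as long as $w$ is not an entry of $\bx$. For $w\in\cc^-$, the point $\phi_\by(w)$ lies in $\cc^+$ or equals all the $y_j$, so it is not an entry of $\bx$. Hence $g(w)$ is continuous in the configuration. By Theorem \ref{thm:heins} so is $v$, and then so is $u$.

Under the last hypothesis, $u\in\cc^+$ if and only if $v\in\cc^-$. If both are real, move $v$ to $\infty$. Then $u$ is the mean of the $y_j$, so they are all real. The same argument applies to the $x_i$.
\end{proof}

We call $(u,v)$ the \emph{saddle} of the configuration. Define
\begin{equation}\label{eq:S}
W:=\frac{\prod_i(u-x_i)\prod_j(y_j-v)}{(u-v)^n},\qquad S:=\frac fW=\frac1{n!}\per\left(1-\frac{(x_i-v)(y_j-u)}{(x_i-u)(y_j-v)}\right).
\end{equation}
The last expression involves only cross ratios. So $S$ is defined and continuous on all admissible configurations, and it is invariant under $PSL_2(\rr)$. When some $x_i$ or $y_j$ is infinite we omit its factor from $W$, in accordance with the use of real homogeneous coordinates in $f$. The saddle equations say that each row and column of the matrix in \eqref{eq:S} has average $1$. At a nonreal saddle, $\log W=nV$ and Remark \ref{rem:envelope} applies.

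Let $\Omega$ be the set of admissible configurations with $f\ne0$. By Grace's theorem it contains the open polydisc, so it is star-shaped. If all the $y_j$ are equal, then $u=y_1$ and $S=1$. We let $\arg S$ be the continuous branch on $\Omega$ that vanishes at the center. It then vanishes whenever all the $y_j$ are equal.

This branch is invariant under the connected group $PSL_2(\rr)$ and under permutations of either list. It changes sign under the two \emph{reflections}
$$(\bx,\by)\mapsto(-\bar\bx,-\bar\by),\qquad(\bx,\by)\mapsto(\bar\by,\bar\bx),$$
since they fix the center and conjugate $S$. For the second one, note that $u$ is the Denjoy--Wolff point of $\phi_\by\circ\phi_\bx$.

\begin{theorem}\label{thm:sector}
For every $n\ge2$ we have $|\arg S|\le j_0$ on $\Omega$. The supremum of $\arg S$ over all $n$ and all real configurations in $\Omega$ equals $j_0$.
\end{theorem}

The proof occupies the rest of this section. We first record how $\arg S$ counts roots.

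\begin{lemma}\label{lem:slice}
Let $p\in\PP_n(\hr)$ have roots $\bx$, not all equal. Let $\ba\in\hr^k$, with $1\le k<n$, contain no root of $p$. Put $m=n-k$ and $\sigma=F^{n/m}_{\meas\ba}\meas p$. Then there is a constant $C$ such that
$$\arg S(\bx;\ba,z,\dots,z)=m\big(h_{\meas{D_\ba p}}(z)-h_\sigma(z)\big)+C,\qquad z\in\cc^+.$$
If all the $a_j$ equal $\infty$, then $C=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonzero}, $D_\ba p$ is nonzero. It is real rooted, so the configuration lies in $\Omega$ by \eqref{eq:polarform}. Its saddle is nonreal by Lemma \ref{lem:saddle}, and $v=\phi_\sigma(z)$ by Definition \ref{def:F}. Remark \ref{rem:envelope} gives $\partial_z\log W=m/(z-v)=mG_\sigma(z)$, while $\partial_z\log f=mG_{\meas{D_\ba p}}(z)$. This proves the formula. For the last claim, take $z=s+i$ and let $s\to+\infty$.
\end{proof}

\subsection{Reduction to the real zeros}

Let $Z=Z_n$ be the set of real admissible configurations with $f=0$. By Lemma \ref{lem:nonzero}(b), a real zero of $f$ belongs to $Z$ if and only if no point occurs in it more than $n$ times. In that case no point occurs more than $n-1$ times.

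\begin{lemma}\label{lem:A}
There is a continuous function $A:Z\to\rr$ such that the set of limit values of $\arg S$ at $\zeta\in Z$ is $[A(\zeta)-\pi,A(\zeta)]$. All these values are obtained by moving $y_1$ alone, and the two endpoints are obtained by moving it along $\hr$. Moreover,
\begin{equation}\label{eq:AW}
A\equiv-\arg W\pmod\pi.
\end{equation}
The function $A$ is invariant under $PSL_2(\rr)$ and permutations, the reflections replace it by $\pi-A$, and it attains its maximum.
\end{lemma}

\begin{proof}
We may assume that the entries of $\zeta$ are finite. By Lemma \ref{lem:nonzero}(a), the affine function $y_1\mapsto f$ is not identically zero at $\zeta$. Thus $f=(y_1-\ell)\,\partial_{y_1}f$ near $\zeta$, where $\partial_{y_1}f\ne0$ and $\ell$ is a continuous function of the other entries. Grace's theorem and continuity give $\im\ell\le0$.

Hence $S=(y_1-\ell)B$, with $B$ continuous and nonzero on a small convex neighborhood of $\zeta$ in the set of configurations. This neighborhood meets $\Omega$ in a connected set. There $\arg S=\arg(y_1-\ell)+\arg B$, with the first term in $[0,\pi]$ and a suitable continuous branch of the second. We take $A=\pi+\arg B$. All the claims but the last follow, since $\partial_{y_1}f$ is real on $Z$.

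For the last claim we use the conformal barycenter \cite{DE}. Regard the entries of $\zeta\in Z$ as points $\zeta_1,\dots,\zeta_{2n}$ of the unit circle. Fewer than half of them coincide, so
$$w\mapsto\sum_{l=1}^{2n}\log\frac{|\zeta_l-w|^2}{1-|w|^2}$$
tends to $+\infty$ at the boundary of the disc. Moving a minimum point to $0$ by an automorphism, we obtain $\sum\zeta_l=0$. On the other hand, the real zeros of $f$ with $\sum\zeta_l=0$ form a compact set in which no point occurs more than $n$ times. So a compact subset of $Z$ meets every orbit.
\end{proof}

\begin{proposition}\label{prop:reduction}
On $\Omega$ we have $|\arg S|\le M:=\max_ZA$.
\end{proposition}

\begin{proof}
By reflection, $\pi-M\le A\le M$. Take a real configuration in $\Omega$ with $2n$ distinct entries. Let $\ell$ be the root of $D_{y_2}\cdots D_{y_n}p$, where $p$ has roots $\bx$. Replacing $y_1$ by $\ell$ gives a point $\zeta\in Z$. By Lemma \ref{lem:slice} with $m=1$ and \eqref{eq:osc}, the function $z\mapsto\arg S(\bx;z,y_2,\dots,y_n)$ has oscillation at most $\pi$ on $\cc^+$. Its limit values at $\ell$ already fill $[A(\zeta)-\pi,A(\zeta)]$, so all its values lie in this interval. Letting $z\to y_1$, we get $|\arg S|\le M$ at almost every real configuration.

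On the open polydisc $\arg S$ is pluriharmonic. It is also bounded. Indeed, every factor in $W$ lies in $\cc^+$. Also, $f$ is affine and zero-free in each variable, so $\arg f$ changes by at most $\pi$ when one variable moves in its half-plane. Hence $\arg S$ is the Poisson integral of its radial limits on the torus of real configurations. The bound follows on the open polydisc, and then on $\Omega$ by continuity.
\end{proof}

\subsection{Two-valued configurations}

We call a configuration \emph{two-valued} if each of $\bx$ and $\by$ takes exactly two values.

Suppose that $\by$ consists of $k$ copies of $\infty$ and $m=n-k$ copies of $z$, and that $p$ has roots $\bx$. With $w=u-z$, the equations for a nonreal saddle become
\begin{equation}\label{eq:onepole}
z-v=\frac mkw,\qquad\frac{p'(z+w)}{p(z+w)}=\frac kw.
\end{equation}
In particular, for real $\bx$ and $z$, any critical point $w\in\cc^+$ of $p(z+w)/w^k$ gives the saddle, and $W$ is a real multiple of the critical value.

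\begin{proposition}\label{prop:twovalued}
If $\zeta\in Z$ is two-valued, then its saddle is nonreal and $A(\zeta)\le\Gamma$. Moreover, $A=\gamma(k,\alpha,\beta)$ at the configuration given by
\begin{equation}\label{eq:jacobiconf}
p(x)=x^{k+\alpha}(1-x)^{k+\beta},\qquad\by=(\underbrace{\infty,\dots,\infty}_k,\underbrace{z,\dots,z}_m)
\end{equation}
with $z=\xi_1$.
\end{proposition}

\begin{proof}
Using the symmetries, which may replace $A$ by $\pi-A$, we arrange that the smallest of the four multiplicities, say $k$, belongs to the value $\infty$ of $\by$. Let $\xi$ be the other value of $\by$. It occurs $n-k$ times in $\by$. So it is not a root of $p$, since otherwise it would occur at least $n$ times in total.

The equation $f=0$ says that the nonzero polynomial $p^{(k)}$ vanishes at $\xi$. Hence $p$ is not a power of a linear polynomial, and both values of $\bx$ are finite. Moving them to $0$ and $1$, we arrive at \eqref{eq:jacobiconf}. By Rodrigues' formula, $p^{(k)}$ is a multiple of $x^\alpha(1-x)^\beta P$. Thus $\xi=\xi_l$ for some $l$.

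For \eqref{eq:jacobiconf}, the second equation in \eqref{eq:onepole} reads
\begin{equation}\label{eq:quadratic}
mw^2-b(z)w+kz(1-z)=0.
\end{equation}
Its discriminant is $-R(z)$, so the saddle at $z=\xi_l$ is nonreal by Lemma \ref{lem:sturm}. For $z\in\cc^+$, the measure $\sigma=F^{n/m}\meas p\in\MM(\rr)$ satisfies
$$mG_\sigma(z)=\frac kw=\frac{b(z)\pm\sqrt{-R(z)}}{2z(1-z)}.$$
By Stieltjes inversion, $m\sigma$ consists of $d\theta/\pi$ and atoms of mass at most $\alpha$ at $0$ and at most $\beta$ at $1$. The total mass is $k+\alpha+\beta$, so these masses are exactly $\alpha$ and $\beta$. Now let $z$ tend to a point of $(0,1)$ that is not a zero of $P$. Lemma \ref{lem:slice} gives
$$\arg S=\theta(z)-\pi\,\#\{l:\xi_l<z\}.$$
Hence $A=A_l$ at $z=\xi_l$. By Lemma \ref{lem:sturm}, both $A_l$ and $\pi-A_l$ are at most $\Gamma$.
\end{proof}

The next proof uses a classical device for symmetric multi-affine functions, which goes back at least to Hoeffding \cite{Hoe}; see also \cite{Rie}.

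\begin{lemma}\label{lem:nonreal}
The saddle of every $\zeta\in Z$ is nonreal.
\end{lemma}

\begin{proof}
Otherwise we may assume $u=\infty$ and $v=0$. Put $b_j=1/y_j$. The saddle equations become $\sum x_i=\sum b_j=0$, and the multiplier of $g$ at $0$ is
\begin{equation}\label{eq:variance}
\Big(\frac1n\sum x_i^2\Big)\Big(\frac1n\sum b_j^2\Big)\in(0,1].
\end{equation}
Also, $\Pi(\bx,\bb):=\per(1-x_ib_j)$ vanishes.

Minimize $\Pi$ over all pairs of lists in $\rr^n$ with the same first two power sums as $\bx$ and $\bb$, respectively. Among the minimizers, choose $(\bx',\bb')$ with the largest total sum of cubes. Suppose that one of the lists has three distinct entries. They are the roots of a monic cubic, whose constant term can be moved in both directions keeping the roots real. This preserves the first two power sums. Since $\Pi$ is affine in the constant term, it remains at its minimum. The sum of cubes, however, can be increased. So each list takes exactly two values, and these are nonzero.

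Since $\Pi(\bx',\bb')\le0<\Pi(0,\bb')$, we have $\Pi(c\bx',\bb')=0$ for some $c\in(0,1]$. Then $\zeta'=(c\bx',1/\bb')$ is a two-valued real zero of $f$. Its map $g$ is a M\"obius transform fixing $0$ with multiplier in $(0,1]$, by \eqref{eq:variance}. Any other fixed point has the reciprocal multiplier. By \eqref{eq:multiplier}, no point occurs more than $n$ times in $\zeta'$. Thus $\zeta'\in Z$, and its saddle is $(\infty,0)$. This contradicts Proposition \ref{prop:twovalued}.
\end{proof}

\subsection{The maximum principle}

\begin{proposition}\label{prop:maximum}
Every local extremum of $A$ on $Z$ is two-valued. Consequently, $\pi-\Gamma\le A\le\Gamma$ on $Z_n$ for every $n\ge2$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a local extremum, with finite entries and saddle $(u_0,v_0)\in\cc^+\times\cc^-$. Neither list is constant. By reflection, it suffices to reach a contradiction when $x_1,x_2,x_3$ are distinct.

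Let $r(x)=(x-x_1)(x-x_2)(x-x_3)$. For a real polynomial $h$ of degree at most $2$ and small real $\eps$, replace $x_1,x_2,x_3$ by the three real roots of $r+\eps h$. Then $f$ becomes $\eps\Lambda(h)$ for a real linear functional $\Lambda$. So for $h$ in the space $N=\ker\Lambda$, of dimension at least $2$, we obtain a curve in $Z$. Let $(u_\eps,v_\eps)$ be the saddle along this curve, and put $q=h/r$. The polynomial $p$ is multiplied by $1+\eps q$. By \eqref{eq:AW} and Remark \ref{rem:envelope},
\begin{equation}\label{eq:dA}
\frac{dA}{d\eps}=-\im\frac{q(u_\eps)}{1+\eps q(u_\eps)}=-\frac{\im q(u_\eps)}{|1+\eps q(u_\eps)|^2}.
\end{equation}
Extremality forces $q(u_0)\in\rr$ for every $h\in N$.

We claim that the real linear map $N\to\cc$, $h\mapsto q'(u_0)$, is onto. If $q'(u_0)=0$, then the real polynomial $h-q(u_0)r$ has double roots at $u_0$ and $\bar u_0$. Its degree is at most $3$, so it vanishes, and this forces $h=0$. The map is thus injective, and the claim follows from $\dim N\ge2$.

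Differentiating the saddle equations at $\eps=0$ gives
$$v_\eps-v_0=c_1q'(u_0)\,\eps+O(\eps^2),\qquad c_1=\frac{(u_0-v_0)^2}{n\big(1-\phi_\bx'(u_0)\phi_\by'(v_0)\big)}\ne0.$$
The map $\phi_\by$ is not constant, so $\phi_\by(v)-u_0=c_2(v-v_0)^e+\cdots$ with $c_2\ne0$ and an integer $e\ge1$. None of $c_1,c_2,e$ depends on $h$. Since $u_\eps=\phi_\by(v_\eps)$, equation \eqref{eq:dA} becomes
$$\frac{dA}{d\eps}=-\im\big(c_2c_1^e\,q'(u_0)^{e+1}\big)\,\eps^e+O(\eps^{e+1}).$$
By the claim, the leading coefficient can be given either sign. So $\zeta$ is not a local extremum, a contradiction.

The bounds on $A$ now follow from Lemma \ref{lem:A} and Proposition \ref{prop:twovalued}.
\end{proof}

\subsection{The value of the constant}

It remains to exclude that $\Gamma>j_0$ is approached with bounded $k$. To do so, we embed a Jacobi configuration in $Z_{n+2}$ and increase $A$ there by a definite amount.

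\begin{proposition}\label{prop:Gamma}
We have $\Gamma=j_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:legendre}, $\Gamma\ge j_0$. Suppose that $\Gamma>j_0$, and take a sequence of parameters with $\gamma>j_0$ and $\gamma\to\Gamma$. By Proposition \ref{prop:large} we may assume that $k$ is fixed. By \eqref{eq:legendre} we have $\alpha+\beta\ge1$, that is, $m\ge k+1$.

\textbf{Step 1: normalization.} Write $\xi=\xi_1$ and $r=\sqrt{k\xi(1-\xi)/m}$. Apply $x\mapsto(x-\xi)/r$ to the configuration \eqref{eq:jacobiconf} with $z=\xi$. Up to a constant, $p$ becomes
$$E(w)=(1+\lambda_1w)^{k+\alpha}(1-\lambda_2w)^{k+\beta}=\sum_lc_lw^l,\qquad\lambda_1=\frac r\xi,\quad\lambda_2=\frac r{1-\xi}.$$
Here $c_k=0$ and $\lambda_1\lambda_2=k/m$. By \eqref{eq:quadratic}, the first coordinate $u_0$ of the saddle satisfies $|u_0|=1$, and
\begin{equation}\label{eq:logder}
\frac{E'(w)}{E(w)}-\frac kw=-\frac{k(w-u_0)(w-\bar u_0)}{w(1+\lambda_1w)(1-\lambda_2w)},\qquad(\im u_0)^2=\frac{R(\xi)}{4km\,\xi(1-\xi)}.
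\end{equation}
Comparing coefficients of $w^k$ in $(1+\lambda_1w)(1-\lambda_2w)E'=(c_1-n\lambda_1\lambda_2w)E$ gives
\begin{equation}\label{eq:eta}
c_{k-1}+\eta\,c_{k+1}=0,\qquad\eta:=\frac{(k+1)m}{k(m+1)}\in\Big[1+\frac1{k(k+2)},\,2\Big].
\end{equation}

\textbf{Step 2: compactness.} We have $\sum_l1/\xi_l=-P'(0)/P(0)=k(m+1)/(\alpha+1)$. Hence $\lambda_1^2\le k/(m\xi)\le2k^2$, and by symmetry $\lambda_2^2\le2k^2$.

Next, $\im u_0$ is bounded away from $0$. If $k=1$, then $\xi=(\alpha+1)/n$ and
$$(\re u_0)^2=\frac{(\alpha-\beta)^2}{4(\alpha+\beta+1)(\alpha+1)(\beta+1)}\le\frac14.$$
Let $k\ge2$. The function $R(x)/(4km\,x(1-x))$ is concave and nonnegative on $(x_-,x_+)$, with supremum $1$. So $(\im u_0)^2\ge\min\{\kappa(\xi),1-\kappa(\xi)\}$. This is bounded away from $0$ by \eqref{eq:position}, because $j_0<\theta(\xi)<\pi$.

Thus $(u_0,\lambda_1,\lambda_2,\eta)$ stays in a compact subset of $\cc^+\times[0,\infty)^2\times(1,2]$.

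\textbf{Step 3: perturbation.} For $0\le\eps\le\frac14$ let
$$E_\eps(w):=E(w)(\eps w^2+w+\eps\eta)\in\PP_{n+2}(\hr).$$
Pair its roots with the list made of $k+1$ copies of $\infty$ and $m+1$ copies of $0$. By \eqref{eq:eta}, the coefficient of $w^{k+1}$ in $E_\eps$ vanishes. No point occurs more than $n+2$ times, so we obtain a curve $\zeta_\eps$ in $Z_{n+2}$.

By \eqref{eq:onepole}, the saddle of $\zeta_\eps$ is given by a critical point $u_\eps\in\cc^+$ of
$$\frac{E_\eps(w)}{w^{k+1}}=\frac{E(w)}{w^k}\big(1+\eps q(w)\big),\qquad q(w)=w+\frac\eta w.$$
At $\eps=0$ this function is the same as for the original configuration, so $A(\zeta_0)\equiv\gamma\pmod\pi$. We have $0<\gamma<\pi$, and $0\le A(\zeta_0)\le\pi$ by Proposition \ref{prop:maximum}. Hence $A(\zeta_0)=\gamma$.

By \eqref{eq:logder}, Step 2 and the implicit function theorem, $u_\eps=u_0+O(\eps)$ uniformly along the sequence. As in \eqref{eq:dA}, and with the same uniformity,
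$$\frac{d}{d\eps}A(\zeta_\eps)=-\im q(u_0)+O(\eps)=(\eta-1)\im u_0+O(\eps).$$
So there are $\eps,\delta>0$ such that $A(\zeta_\eps)\ge\gamma+\delta$ for every term of the sequence. Proposition \ref{prop:maximum} gives $\Gamma\ge\gamma+\delta$, which contradicts $\gamma\to\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
The bound follows from Propositions \ref{prop:reduction}, \ref{prop:maximum} and \ref{prop:Gamma}. By Proposition \ref{prop:twovalued} and Lemma \ref{lem:A}, each $\gamma(k,0,0)$ is a limit of values of $\arg S$ at real configurations. Sharpness follows from \eqref{eq:legendre}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Repeated polar differentiation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the roots and the poles are $n+k$ distinct points. By \eqref{eq:osc}, Lemma \ref{lem:slice} and Theorem \ref{thm:sector},
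$$\pi m\,d\Big(\meas{D_\ba p},F^{n/m}_{\meas\ba}\meas p\Big)=\osc_{z\in\cc^+}\arg S(\bx;\ba,z,\dots,z)\le2j_0.$$
In general, approximate the roots and poles by distinct points. In homogeneous coordinates the coefficients of the polar derivatives converge. Since $D_\ba p\ne0$, so do their root distributions. We conclude by Proposition \ref{prop:F} and the lower semicontinuity of $d$. Sharpness is shown in Example \ref{ex:legendre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Inequality \eqref{eq:rate} follows from Theorem \ref{thm:main} and Proposition \ref{prop:lipschitz}. For the limit, $F^{n/m}_{\meas\ba}\meas p\to F_\rho^t\mu$ by Proposition \ref{prop:F}, and the bound in Theorem \ref{thm:main} tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:composition}]
Given $\mu$, choose $p$ of degree $n$ and lists $\ba,\ba'$ of lengths $n(1-\frac1t)+O(1)$ and $n(\frac1t-\frac1{st})+O(1)$. We take all roots and poles distinct, with $\meas p\to\mu$, $\meas\ba\to\rho$ and $\meas{\ba'}\to\rho'$. Then $D_{\ba'}D_\ba p\ne0$ by Lemma \ref{lem:nonzero}. Two applications of Theorem \ref{thm:limit} show that its root distribution tends to $F^s_{\rho'}F^t_\rho\mu$. One application, to the concatenated list, shows that it tends to $F^{st}_{\rho''}\mu$.
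\end{proof}

\begin{remark}
Let $st=s't'$ and $s+s'=1+st$. The compositions $F_a^sF_b^t$ and $F_b^{s'}F_a^{t'}$ lead to the same measure $\rho''$, with weights proportional to $s-1$ at $a$ and $s'-1$ at $b$. This recovers \cite[Theorem 1.2]{PY}, whose first proof is the model for the argument above.
\end{remark}

\subsection{Finite free convolutions}

If $p$ and $q$ are monic with roots $x_i$ and $b_j$, then
$$p\boxplus_nq(z)=\frac1{n!}\per(z-x_i-b_j),\qquad p\boxtimes_nq(z)=\frac1{n!}\per(z-x_ib_j).$$
Both are real rooted under the hypotheses of Theorem \ref{thm:ffc}, see \cite{MSS,Fuj,KSY}.

\begin{proof}[Proof of Theorem \ref{thm:ffc}]
Put $\mu=\meas p$ and $\nu=\meas q$. We may assume that the $x_i$ are not all equal, as otherwise the distances vanish. The first inequality follows from Lemma \ref{lem:slice} with $C=0$, Theorem \ref{thm:sector} and \eqref{eq:osc}.

\textbf{Additive case.} For $z\in\cc^+$ take $y_j=z-b_j$, so that $f=p\boxplus_nq(z)$. Let $G=\frac1n\partial_z\log W$. By Remark \ref{rem:envelope},
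$$G=G_\nu(z-v)=\frac1{u-v}=G_\mu(u).$$
As $z\to\infty$, Lemma \ref{lem:saddle} shows that $u\to\infty$ and that $v$ tends to the mean of $\mu$. So for large $z$ the $R$-transforms satisfy
$$R_\mu(G)+R_\nu(G)+\frac1G=u+(z-v)-\frac1G=z.$$
Thus $G=G_{\mu\boxplus\nu}$ for large $z$, and hence on $\cc^+$. It follows that
$$\arg S=n\big(h_{\meas{p\boxplus_nq}}-h_{\mu\boxplus\nu}\big),$$
the additive constant being $0$ as in Lemma \ref{lem:slice}. Theorem \ref{thm:sector} and \eqref{eq:osc} give the bound.

\textbf{Multiplicative case.} By continuity of moments and lower semicontinuity, we may assume that all $b_j>0$ and that $\mu$ has nonzero mean. Take $y_j=z/b_j$, so that $f$ is a positive multiple of $p\boxtimes_nq(z)$. Let $\psi_\mu(w)=\int\frac{wx}{1-wx}\,d\mu(x)$, with local inverse $\chi_\mu$ at $0$. With $G=\frac1n\partial_z\log W$, Remark \ref{rem:envelope} now gives
$$\psi:=zG-1=\psi_\nu(v/z)=\frac v{u-v}=\psi_\mu(1/u).$$
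For large $z$, the multiplicativity of Voiculescu's $S$-transform yields
$$\chi_{\mu\boxtimes\nu}(\psi)=\frac{1+\psi}\psi\chi_\mu(\psi)\chi_\nu(\psi)=\frac uv\cdot\frac1u\cdot\frac vz=\frac1z.$$
Thus $G=G_{\mu\boxtimes\nu}$, and we conclude as before.

\textbf{Sharpness.} Any real configuration in $\Omega$ can be moved by $PSL_2(\rr)$ to one with finite positive entries. It is then the boundary point $z=0$ of an additive family, and the boundary point $z=1$ of a multiplicative family. So the second part of Theorem \ref{thm:sector} shows that the last two constants are optimal. For the first one see Example \ref{ex:legendre}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Legendre polynomials and the arcsine law]\label{ex:legendre}
Let $p=(x^2-1)^k$ and take $k$ poles at $\infty$, so that $m=k$. Then $D_\ba p$ is a multiple of the Legendre polynomial of degree $k$, and $F^2\meas p$ is the arcsine law on $[-1,1]$. Let $\pm\cos\vartheta_1$ be the extreme roots. The half-line $(\cos\vartheta_1,\infty)$ contains no root and has arcsine mass $\vartheta_1/\pi$. The open arc through $\infty$ between the extreme roots contains no root and has mass $2\vartheta_1/\pi$. Since $k\vartheta_1\to j_0$, the constants in Theorem \ref{thm:main} and in the first line of Theorem \ref{thm:ffc} are optimal. A M\"obius transform gives the same example for any prescribed pole.
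\end{example}

\begin{example}[The Cauchy distribution]
Let $\nu$ be the standard Cauchy distribution. Then $\phi_\nu\equiv-i$ on $\cc^+$, so Definition \ref{def:F} gives $F_\rho^t\nu=\nu$ for all $\rho$ and $t$. For $\rho=\delta_a$ this was shown in \cite{PY}, where it is applied to the polynomials $C_n(x)=\frac12((x+i)^n+(x-i)^n)$. The roots of $C_n$ cut $\hr$ into $n$ arcs of equal Cauchy mass, so $d(\meas{C_n},\nu)=1/n$. For every list $\ba$ of $n-m$ real poles, with $1\le m<n$, Lemma \ref{lem:nonzero} and \eqref{eq:rate} give
$$d(\meas{D_\ba C_n},\nu)\le\frac{1+2j_0/\pi}m<\frac{2.54}m.$$
The bound depends only on the number of remaining roots.
\end{example}

\end{document}
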